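\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Teo}{Theorem}[section]
\newtheorem{Lema}[Teo]{Lemma}
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Teo]{Example}

\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title[Linear response at almost every parameter]{Linear response at almost every parameter for non-uniformly hyperbolic equilibrium states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $C^\infty$ one-parameter families of local diffeomorphisms and potentials whose equilibrium states are unique, mixing and non-uniformly expanding. We prove that in every such family the pressure and the equilibrium state are absolutely continuous functions of the parameter, and that the linear response formula holds outside a set of parameters of Hausdorff dimension less than one. No smallness, bunching or transversality condition is imposed. The same holds for skew products with contracting fibers. Finally, we show that the exceptional set is residual for an open set of families, and that the result is false in every finite class of differentiability.
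\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A chaotic map usually preserves many probability measures, and the thermodynamic formalism distinguishes some of them by weighing entropy against a potential. Given a continuous map $f$ of a compact metric space and a continuous function $\phi$, the \emph{pressure} is
$$P(f,\phi)=\sup_\eta\Big\{h_\eta(f)+\int\phi\,d\eta\Big\},$$
where $\eta$ runs over the invariant probability measures. The measures that attain the supremum are the \emph{equilibrium states} of $(f,\phi)$.

For uniformly hyperbolic systems these measures were described by Sinai, Ruelle and Bowen; see \cite{Bo}. For non-uniformly expanding local diffeomorphisms, existence and uniqueness were proved by Oliveira and Viana \cite{OV} and by Varandas and Viana \cite{VV} when the potential has small oscillation. Ramos and Viana \cite{RV} treated hyperbolic potentials, those whose pressure is carried by expanding orbits. Afonso, Ramos and Siqueira \cite{AfRS} obtained a spectral gap and analytic dependence on the potential for a class of hyperbolic potentials.

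The dependence on the map is more delicate, because these systems are not structurally stable. Alves, Ramos and Siqueira \cite{ARS} asked how the equilibrium states of hyperbolic potentials vary with the dynamics. They proved that the dependence is continuous, both for local diffeomorphisms and for contracting skew products over them. In the uniformly hyperbolic case the dependence is differentiable \cite{KKPW,Ru}, a property known as \emph{linear response}. For non-uniformly expanding maps, differentiability was obtained by Bomfim, Castro and Varandas \cite{BCV} and extended in \cite{BC,BBCS}. In the classes treated in those works $\|Df^{-1}\|$ may exceed $1$ only slightly and the potential is close to a constant, so that the transfer operator has a spectral gap on differentiable functions. For physical measures, linear response holds for some partially hyperbolic systems \cite{Do,AB} and fails for others \cite{Zh}. It also fails for smooth unimodal maps \cite{BBS}, and in transversal families of piecewise expanding unimodal maps it fails at almost every parameter \cite{dLS}. See \cite{Ba} for a survey.

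In this work we settle the question of linear response for hyperbolic potentials in smooth families, with no restriction on the strength of the contraction or on the size of the potential. Along \emph{every} $C^\infty$ family the equilibrium state is absolutely continuous, and the classical response formula holds outside a set of parameters of Hausdorff dimension less than one. On the other hand, there is an open set of families in which linear response fails at a residual set of parameters, already for the measure of maximal entropy. The positive result extends to contracting skew products. Maps with critical points and general partially hyperbolic diffeomorphisms are not covered.

The formal derivative involves the velocity with which the points of an orbit move when the parameter changes. For a given map this velocity need not be integrable. We show that its average over the parameter, at a finite time, is bounded by weighted volumes of images of dynamic balls in the product of the parameter space and the phase space. Yomdin's theory \cite{Yo} bounds these volumes with an arbitrarily small exponential loss, and the hyperbolicity of the potential gives a definite exponential gain. Yomdin's estimates were applied in a parameter space, for a different purpose, by De Th\'elin, Gauthier and Vigny \cite{DGV}.

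The results are stated in Section~\ref{s.results}. Section~\ref{s.prelim} recalls some facts on smooth maps and establishes a locally uniform spectral gap. In Section~\ref{s.response} we estimate the velocity and deduce linear response. Skew products are treated in Section~\ref{s.skew}. Section~\ref{s.appl} contains examples, including those with exceptional parameters.

\section{Statement of results}\label{s.results}

Let $M$ be a closed connected Riemannian manifold, with volume measure $m$. Throughout, \emph{smooth} means $C^\infty$, and $\mathcal F$ is the space of smooth local diffeomorphisms of $M$ with the $C^\infty$ topology. We write $\|\cdot\|_0$ for the supremum norm, $\|\cdot\|_\alpha=\|\cdot\|_0+|\cdot|_\alpha$ for the norm of $C^\alpha(M)$, and $\eta(u)=\int u\,d\eta$. A family indexed by $t$ in an interval $I$ is \emph{smooth} if it is jointly smooth in $t$ and the phase variable. A dot denotes the derivative in $t$.

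\subsection{Non-uniform expansion}
We call a H\"older potential $\phi$ \emph{hyperbolic} for $f\in\mathcal F$ if every ergodic equilibrium state of $(f,\phi)$ has only positive Lyapunov exponents. Let $\cH$ be the set of pairs $(f,\phi)$ such that $\phi$ is hyperbolic for $f$ and the equilibrium state is unique and mixing. By Proposition~\ref{p.gap} below this is an open condition, and uniqueness and mixing are automatic when
\begin{equation}\tag{$*$}\label{star}
\textstyle\bigcup_{n\ge0}f^{-n}(x)\text{ is dense in $M$ for every $x\in M$.}
\end{equation}
The $c$-hyperbolic potentials of \cite{RV,ARS} are hyperbolic in our sense, by \cite[Lemma 4.3]{RV}. Hence $\cH$ contains every pair in the classes $\cH_c$ of \cite{ARS} whose map is smooth.

Given a smooth family $(f_t,\phi_t)$ in $\cH$, write $P(t)$ for the pressure, $\mu_t$ for the equilibrium state and $\Cov_t$ for the covariance with respect to $\mu_t$. Put
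$$\sigma_t(G,H)=\sum_{j\ge0}\Cov_t(G,H\circ f_t^j)+\sum_{j\ge1}\Cov_t(G\circ f_t^j,H).$$
The \emph{velocity} of the family is the vector field
\begin{equation}\label{e.v}
v_t(x)=-\sum_{k\ge1}Df_t^k(x)^{-1}\,\dot f_t\big(f_t^{k-1}(x)\big).
\end{equation}
The series converges $\mu_t$-almost everywhere, and its sum satisfies
\begin{equation}\label{e.twisted}
v_t\circ f_t=Df_t\,v_t+\dot f_t.
\end{equation}

\begin{maintheorem}\label{t.A}
Let $(f_t,\phi_t)_{t\in I}$ be a smooth family in $\cH$ and let $J\subset I$ be a compact interval. There are $\varepsilon>0$ and a set $E\subset J$ of Hausdorff dimension less than one with the following properties.
\begin{enumerate}
\item $\int_J\mu_t(|v_t|^{1+\varepsilon})\,dt<\infty$.
\item The maps $t\mapsto P(t)$ and $t\mapsto\mu_t$ are absolutely continuous on $J$, the second one for the Wasserstein distance $W_1$.
\item For every $t\in J\setminus E$, the field $v_t$ is $\mu_t$-integrable and
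$$P'(t)=\mu_t\big(\dot\phi_t+d\phi_t(v_t)\big).$$
Moreover, for every smooth $\psi$ the series in
$$R_t(\psi)=\mu_t\big(d\psi(v_t)\big)+\sigma_t\big(\psi,\ \dot\phi_t+d\phi_t(v_t)\big)$$
converges absolutely, and whenever $t+\delta\in J$,
$$|\mu_{t+\delta}(\psi)-\mu_t(\psi)-\delta R_t(\psi)|\le C_t\,\|\psi\|_{C^2}\,|\delta|^{1+\varepsilon}.$$
\end{enumerate}
\end{maintheorem}

The entropy of $\mu_t$ equals $P(t)-\mu_t(\phi_t)$, and the sum of its Lyapunov exponents equals $\mu_t(\log|\det Df_t|)$. This gives the next statement.

\begin{maincorollary}
The entropy of $\mu_t$ and the sum of its Lyapunov exponents are absolutely continuous on $J$ and differentiable outside $E$.
\end{maincorollary}

\subsection{Exceptional parameters}
Neither the set $E$ nor the infinite differentiability can be removed from Theorem~\ref{t.A}. In the following result the potential is zero, so $\mu_t$ is the measure of maximal entropy.

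\begin{maintheorem}\label{t.C}
Let $0<\theta<1$ and $r\in\mathbb N$.
\begin{enumerate}
\item There are a compact interval $J$ and a non-empty $C^\infty$-open set of smooth families $(f_t)_{t\in J}$ on $\T^2$, satisfying \eqref{star} and $(f_t,0)\in\cH$, with the following property. For every $t$ in a residual subset of $J$ there is a smooth $\psi$ such that
$$\limsup_{\delta\to0}|\delta|^{-\theta}\,|\mu_{t+\delta}(\psi)-\mu_t(\psi)|=\infty.$$
\item There are a family of smooth maps of $\T^2$, of class $C^r$ in $(t,x)$ and with $(f_t,0)\in\cH$, and a smooth $\psi$, such that $t\mapsto\mu_t(\psi)$ has unbounded variation and is non-differentiable on a set of positive Lebesgue measure.
\end{enumerate}
\end{maintheorem}

\subsection{Skew-product maps}
Let $N$ be the closed unit ball of a Euclidean space. Consider a smooth family of maps of $M\times N$,
$$F_t(x,y)=(f_t(x),g_t(x,y)),\qquad f_t\in\mathcal F,\quad\|\partial_yg_t\|\le\rho<1,$$
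and a smooth family of potentials $\phi_t$ on $M\times N$. In contrast with \cite{ARS}, the fiber maps need not have a common fixed point. For smooth $\psi$ on $M\times N$ define
$$\Theta_t\psi=\sum_{j\ge0}\big(\partial_y(\psi\circ F_t^j)\big)\circ F_t,\qquad A_t\psi=(\Theta_t\psi)\,\dot g_t,\qquad B_t\psi=\partial_x\psi+(\Theta_t\psi)\,\partial_xg_t.$$

\begin{maintheorem}\label{t.D}
Assume that each $(F_t,\phi_t)$ has a unique equilibrium state, whose projection to $M$ is mixing and has only positive Lyapunov exponents. Then the conclusions of Theorem~\ref{t.A} hold for $(F_t,\phi_t)$. Here $v_t$ is the velocity of the base family, and $d\psi(v_t)$ is replaced by $A_t\psi+B_t\psi(v_t)$, and likewise for $\phi_t$.
\end{maintheorem}

\section{Preliminaries}\label{s.prelim}

The letters $C$ and $c$ denote positive constants that may change from line to line. Birkhoff sums are denoted by $S_n$.

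\subsection{Entropy of smooth maps}
For a map $T$, the \emph{dynamic ball} $B_r(z,n)$ is the set of $z'$ with $d(T^jz,T^jz')<r$ for $0\le j\le n$. We use Yomdin's theorem in the following form; see \cite{Yo,Gr,Bu} and \cite[Section 3]{BLY}.

\begin{Teo}[Yomdin]\label{t.yomdin}
Let $T$ be a smooth map of a closed Riemannian manifold $X$ and let $\gamma>0$. There are $r,C>0$ such that every $B_r(z,n)$ is covered by the images of at most $Ce^{\gamma n}$ maps $\Gamma:(0,1)^{\dim X}\to X$ of class $C^1$ with $\|D(T^j\circ\Gamma)\|\le1$ for $0\le j\le n$.
\end{Teo}

We also use that $(f,\eta)\mapsto h_\eta(f)$ is upper semicontinuous for the $C^\infty$ and weak$^*$ topologies \cite{Ne,Bu}. Consequently the pressure is upper semicontinuous on $\mathcal F\times C^0(M)$, and equilibrium states form a non-empty compact set. Moreover, for continuous $b$,
\begin{equation}\label{e.drop}
\begin{gathered}
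\text{if $\eta(b)<0$ for all equilibrium states $\eta$ of $(f,\phi)$,}\\
\text{then $P(f,\phi+sb)<P(f,\phi)$ for all small $s>0$.}
\end{gathered}
\end{equation}
Otherwise, along a sequence $s\to0$, the equilibrium states of $\phi+sb$ would give $b$ a non-negative integral and would accumulate on an equilibrium state of $\phi$.

\subsection{The transfer operator}
For $f\in\mathcal F$ and continuous $\phi$, let
$$\cL u(x)=\cL_{f,\phi}u(x)=\sum_{f(y)=x}e^{\phi(y)}u(y).$$
The sets $f^{-n}(x)$ are $(n,r)$-separated for a fixed $r>0$. Therefore
\begin{equation}\label{e.radius}
\lim_{n\to\infty}\frac1n\log\|\cL^n1\|_0\le P(f,\phi).
\end{equation}
Equality holds if $\phi$ is hyperbolic. Indeed, by Liu's inequality \cite{Liu}, the entropy of a measure $\eta$ with only positive exponents is at most its folding entropy, that is, the mean entropy of its conditional measures on the sets $f^{-1}(x)$. Applying this to $f^n$ and using Jensen's inequality, we get $n(h_\eta(f)+\eta(\phi))\le\eta(\log\cL^n1)$.

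The next proposition is in the spirit of \cite{CV,AfRS}. We prove it because we need it under the present hypotheses, with uniform constants.

\begin{Prop}\label{p.gap}
Let $\phi$ be hyperbolic for $f\in\mathcal F$, and assume that $(f,\phi)\in\cH$ or that \eqref{star} holds. There are $a\in C^0(M)$ and $\chi>0$ with the following property. For every small enough $\alpha>0$ there are $\beta,C>0$, $\kappa\in(0,1)$ and a neighborhood $\mathcal U\times\mathcal V$ of $(f,\phi)$ in $\mathcal F\times C^\alpha(M)$ such that
\begin{equation}\label{e.pgap}
P(f,\phi+\alpha a)\le P(f,\phi)-\beta,
\end{equation}
and every $(f',\phi')\in\mathcal U\times\mathcal V$ satisfies, with $\cL=\cL_{f',\phi'}$ and $\lambda=e^{P(f',\phi')}$:
\begin{enumerate}
\item $\|D(f')^n(x)^{-1}\|\le Ce^{S_na(x)-\chi n}$ and $\lambda^{-n}\cL^n(e^{\alpha S_na})\le Ce^{-\beta n}$;
\item there are a probability $\nu$ and a function $h\ge0$ with $\nu(h)=1$ and $m(h)\ge1/C$ such that
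$\|\lambda^{-n}\cL^nu-\nu(u)h\|_\alpha\le C\kappa^n\|u\|_\alpha$ for all $u\in C^\alpha(M)$;
\item $(f',\phi')\in\cH$, and its equilibrium state is $h\nu$.
\end{enumerate}
Moreover, the pressure is continuous at $(f,\phi)$.
\end{Prop}

\begin{proof}
\emph{The function $a$.} The sets of invariant measures that give $\log\|(Df^{2^j})^{-1}\|$ a negative integral are open and increase with $j$. They cover the compact set of equilibrium states. So there are $n_0$ and $\chi>0$ such that
$$a=\frac1{n_0}\log\|(Df^{n_0})^{-1}\|+2\chi$$
has negative integral for all equilibrium states. Cut an orbit into blocks of length $n_0$, and average the logarithms of the resulting bounds over the $n_0$ possible positions of the first block. This gives the first inequality in (1), for all $f'$ close to $f$.

Write $P=P(f,\phi)$. By \eqref{e.drop}, for small $\alpha$ we have $\phi\in C^\alpha$ and $P(f,\phi+\alpha a)\le P-4\beta$ for some $\beta>0$. By \eqref{e.radius} and submultiplicativity, on a neighborhood of $(f,\phi)$,
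\begin{equation}\label{e.moment}
\cL^n(e^{\alpha S_na})=\cL_{f',\phi'+\alpha a}^n1\le Ce^{n(P-3\beta)}.
\end{equation}

\emph{Quasi-compactness.} Fix $n$. If $x,x'$ are close enough, their preimages under $(f')^n$ can be paired so that $d(y,y')\le2\|D(f')^n(y)^{-1}\|\,d(x,x')$. Hence, by \eqref{e.moment},
$$|\cL^nu|_\alpha\le Ce^{n(P-3\beta)}|u|_\alpha+C_n\|u\|_0,$$
with $C$ independent of $n$. Iterating this for one large value of $n$, we obtain
\begin{equation}\label{e.LY}
\|\cL^nu\|_\alpha\le Ce^{n(P-2\beta)}\|u\|_\alpha+C^n\|u\|_0\qquad(n\ge1)
\end{equation}
uniformly on the neighborhood.

Consider now the operator $\cL$ of $(f,\phi)$ itself, and let $\lambda=e^P$. By \cite{He}, its essential spectral radius on $C^\alpha$ is at most $e^{P-2\beta}$. Its spectral radius on $C^0$ is $\lambda$, so no eigenvalue has larger modulus. By positivity there is a probability $\nu$ with $\cL^*\nu=\lambda\nu$; see \cite[Section 3]{ARS}. The support $K$ of $\nu$ satisfies $f^{-1}(K)=K$.

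\emph{The peripheral spectrum.} Let $u\in C^\alpha$ satisfy $\cL u=\lambda\zeta u$ with $|\zeta|=1$, and $\nu(u)=0$. We claim that $u=0$. We have $\lambda|u|\le\cL|u|$, and both sides have the same integral, so equality holds on $K$.

Assume \eqref{star} and $u\ne0$. Then $K=M$, and the zero set of $u$ is closed and backward invariant, hence empty. Equality in the triangle inequality shows that $w=u/|u|$ satisfies $w=\zeta\,w\circ f$. Thus $w^j|u|$ is an eigenfunction with eigenvalue $\lambda\zeta^j$ for every $j$. There are finitely many eigenvalues of modulus $\lambda$, so $\zeta^j=1$ for some $j\ge1$. Then $w^j$ is constant by \eqref{star}, and $w$ is constant because $M$ is connected. This contradicts $\nu(u)=0$.

Assume instead that $(f,\phi)\in\cH$, with equilibrium state $\mu$. If $b$ is continuous and $\mu(b)<0$, then $\nu(S_nb\ge0)\le\lambda^{-n}\|\cL^n_{f,\phi+sb}1\|_0$. This is summable for small $s>0$, by \eqref{e.drop} and \eqref{e.radius}. Hence $\nu$-almost every point is generic for $\mu$. In particular $\mu(K)=1$, and the invariant measure $|u|\nu$ is a multiple of $\mu$. So $u\nu=w\mu$ with $w$ bounded and $\mu(w)=0$. Since $f^n_*(u\nu)=\zeta^nu\nu$ and $\mu$ is mixing, $u\nu=0$. That is, $u$ vanishes on $K$.

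Let $D=d(\cdot,K)$. Lifting shortest paths to $K$ gives $D\le C\,D\circ f$ everywhere, and $D\le e^{n_0a}D\circ f^{n_0}$ near $K$. So there is a continuous $b$, equal to $a$ on $K$, with $D\le e^{n_0b}D\circ f^{n_0}$ on $M$. The block argument above yields $D\le Ce^{S_nb}$. Now $\mu(b)<0$, and $|u|\le CD^s$ for $s\le\alpha$. Therefore, for small $s>0$,
$$|u|\le\lambda^{-n}\cL^n|u|\le C\lambda^{-n}\cL^n_{f,\phi+sb}1\longrightarrow0.$$
This proves the claim. It follows that the spectral radius of $\cL$ on the invariant hyperplane $\ker\nu$ is less than $\lambda$. So $\lambda$ is a simple eigenvalue, and the rest of the spectrum lies in a smaller disc.

\emph{Perturbation.} As $(f',\phi')\to(f,\phi)$, the operators converge in the norm of operators from $C^\alpha$ to $C^0$. Together with \eqref{e.LY}, this allows us to apply the theorem of Keller and Liverani \cite{KL}. On a smaller neighborhood it provides a simple eigenvalue $\lambda'$, necessarily real, with projection $\Pi$, such that $\|(\lambda')^{-n}\cL^n-\Pi\|_\alpha\le C\kappa^n$ uniformly. Moreover, $\lambda'$ and $h=\Pi1\in C^0$ are continuous at $(f,\phi)$. The operator $\Pi$ is positive and has rank one, so $\Pi u=\nu(u)h$ for a probability $\nu$.

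By \eqref{e.radius}, $P(f',\phi')\ge\log\lambda'$. With upper semicontinuity, this shows that the pressure is continuous at $(f,\phi)$, and that equilibrium states of nearby pairs accumulate only on equilibrium states of $(f,\phi)$. Thus they give $a$ a negative integral, and $\phi'$ is hyperbolic for $f'$. Hence $\lambda'=e^{P(f',\phi')}$, and (1) and (2) follow.

Finally, for $H\in C^\alpha$, analytic perturbation theory shows that $s\mapsto P(f',\phi'+sH)$ has derivative $\nu(Hh)$ at $0$. Every equilibrium state $\eta$ defines a supporting line of this function, with slope $\eta(H)$. So $\eta=h\nu$, and this measure is mixing by (2).
\end{proof}

\begin{Lema}\label{l.mix}
Let $(f_t)_{t\in J}$ be a smooth family in $\mathcal U$, with $J$ compact. Let $\varphi_t\in\mathcal V$ be H\"older in $(t,x)$, and let $\mu_t$ be the equilibrium state of $(f_t,\varphi_t)$. There are $C,\vartheta>0$ such that, for all $G,H\in C^\alpha(M)$:
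\begin{enumerate}
\item $|\Cov_t(G,H\circ f_t^j)|\le C\kappa^j\|G\|_\alpha\|H\|_\alpha$;
\item $|\mu_t(G)-\mu_{t'}(G)|\le C|t-t'|^\vartheta\|G\|_\alpha$;
\item the derivatives of the pressure and of $\mu_t(G)$ with respect to the potential, in the direction $H$, are $\mu_t(H)$ and $\sigma_t(G,H)$.
\end{enumerate}
\end{Lema}

\begin{proof}
Item (1) follows from Proposition~\ref{p.gap}(2), and so does the estimate
$$\mu_t(G)=\frac{m\big(\cL_t^n(G\,\cL_t^n1)\big)}{m(\cL_t^{2n}1)}+O(\kappa^n\|G\|_\alpha),$$
where $\cL_t=\cL_{f_t,\varphi_t}$. The quotient is H\"older in $t$, with a fixed exponent and with constant $e^{Cn}\|G\|_\alpha$. Taking for $n$ a small multiple of $\log(1/|t-t'|)$ gives (2). For (3), write $\mu_t(G)=\operatorname{tr}(G\Pi)$ and $Q_j=\lambda^{-j}\cL_t^j-\Pi$. The derivative of $\Pi$ in the direction $H$ is $\sum_{j\ge1}Q_jH\Pi+\sum_{j\ge0}\Pi HQ_j$. Multiplying by $G$ and taking the trace gives $\sigma_t(G,H)$.
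\end{proof}

\section{Linear response}\label{s.response}

In this section we prove Theorem~\ref{t.A}. By compactness it suffices to do so on a small compact interval $J$ around an arbitrary parameter $t_0$. With Section~\ref{s.skew} in mind, we first allow H\"older potentials.

Let $(f_t)$ be a smooth family and let $(f_{t_0},\phi)\in\cH$. Apply Proposition~\ref{p.gap} to this pair, and take $J$ so small that $f_t\in\mathcal U$ on $J$. Embed $M$ isometrically in a Euclidean space. Let $v_{t,k}$ be the sum of the first $k$ terms of \eqref{e.v}, and put $v_{t,\infty}=v_t$. Fix $L>0$ such that, for finite $k$, both $|v_{t,k}|$ and the Lipschitz constant of $v_{t,k}$ in $(t,x)$ are at most $e^{Lk}$. We shall shrink $J$ and $\mathcal V$ once more. This does not affect $\alpha,\beta,\chi,\kappa$ or $L$.

Let $t\mapsto\varphi_t$ be a continuous map from $J$ to $\mathcal V$, and let $\cL_t,\lambda_t,h_t,\nu_t,\mu_t$ be the objects associated with $(f_t,\varphi_t)$. Up to \eqref{e.approx}, all constants are independent of this map. Define measures on $M$ by
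$$\nu_{t,n}(u)=\lambda_t^{-n}m(\cL_t^nu)=\lambda_t^{-n}\int u\,e^{S_n\varphi_t}|\det Df_t^n|\,dm,\qquad\nu_{t,\infty}=m(h_t)\,\nu_t.$$
Their masses lie between $1/C$ and $C$. For $k\le n\le\infty$ we have $\nu_{t,n}(u)=\nu_{t,n-k}(\lambda_t^{-k}\cL_t^ku)$. Proposition~\ref{p.gap}(2) gives
\begin{equation}\label{e.nu}
|\nu_{t,n}(u)-\nu_{t,\infty}(u)|\le C\kappa^n\|u\|_\alpha,\quad(f_t^k)_*\nu_{t,n}\le C\nu_{t,n-k},\quad\mu_t\le C\nu_{t,\infty}.
\end{equation}
Let $Y_{t,k,n}$ be the set of points whose $f_t$-orbit satisfies $S_ja\ge0$ for some integer $j$ with $k<j\le n$. By Proposition~\ref{p.gap}(1) and Markov's inequality,
\begin{equation}\label{e.LD}
\nu_{t,n}(Y_{t,k,n})\le Ce^{-\beta k},\qquad|v_{t,n}-v_{t,k}|\le Ce^{-\chi k}\ \text{ outside }Y_{t,k,n}.
\end{equation}
In particular \eqref{e.v} converges $\nu_t$-almost everywhere. Since $L$ may be much larger than $\beta$, these bounds do not make $v_t$ integrable. The next lemma supplies what is missing.

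\begin{Lema}\label{l.volume}
Let $\gamma>0$. If $J$ and $\mathcal V$ are small enough, then for all $0\le k\le n<\infty$,
$$\int_J\nu_{t,n}\big(|v_{t,n}|\,e^{\alpha S_ka}\big)\,dt\le Ce^{\gamma n-\beta k}.$$
\end{Lema}

\begin{proof}
After reparametrizing the family away from $t_0$, we may assume that $t$ ranges over a circle. Then $T(t,x)=(t,f_t(x))$ is a smooth map of a closed manifold. Put $\gamma'=\gamma/5$, and let $r$ be given by Theorem~\ref{t.yomdin} for $T$ and $\gamma'$. Decrease $r$ so that $\phi$ and $\phi+\alpha a$ oscillate by less than $\gamma'$ on balls of radius $r$. We first show that every dynamic ball $B=B_r(z,n)$ of $T$ satisfies
\begin{equation}\label{e.ball}
\int_B|v_{t,n}(x)|\,|\det Df_t^n(x)|\,dt\,dm(x)\le Ce^{\gamma'n}.
\end{equation}
The chain rule gives
\begin{equation}\label{e.kernel}
\partial_tf_t^n(x)=-Df_t^n(x)\,v_{t,n}(x).
\end{equation}
Let $x_i$ be a coordinate of the ambient Euclidean space, and let $\Phi(t,x)=(x_i,f_t^n(x))\in\R\times M$. By \eqref{e.kernel}, $D\Phi$ sends $(1,v_{t,n})$ to $(dx_i(v_{t,n}),0)$, and it sends $(0,u)$ to $(dx_i(u),Df_t^nu)$. Hence
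$$|\det D\Phi|=|dx_i(v_{t,n})|\,|\det Df_t^n|.$$
For each map $\Gamma$ given by Theorem~\ref{t.yomdin} we have $\|D(\Phi\circ\Gamma)\|\le2$. By the area formula, the integral of $|\det D\Phi|$ over the image of $\Gamma$ is at most $2^{\dim M+1}$. Summing over $\Gamma$ and $i$ proves \eqref{e.ball}.

Next we add up the weights of these balls. Write $P=P(f_{t_0},\phi)$. Choose $J$ and $\mathcal V$ so small that $\varphi_t-\log\lambda_t\le\phi-P+\gamma'$, and that $P(f_t,b)\le P(f_{t_0},b)+\gamma'$ on $J$ for $b=\phi$ and for $b=\phi+\alpha a$. By the variational principle, the pressure of $b$ for $T$ restricted to $J\times M$ is $\sup_{t\in J}P(f_t,b)$. Taking maximal separated sets, we find finite sets $Z_j\subset J\times M$ such that the balls $B_{r/2}(z,j)$, $z\in Z_j$, cover $J\times M$, and
$$\sum_{z\in Z_j}e^{S_j\phi(z)}\le Ce^{j(P+2\gamma')},\qquad\sum_{z\in Z_j}e^{S_j(\phi+\alpha a)(z)}\le Ce^{j(P-\beta+2\gamma')}.$$
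The second bound uses \eqref{e.pgap}. The sets
$$(J\times M)\cap B_{r/2}(z,k)\cap T^{-k}B_{r/2}(z',n-k),\qquad z\in Z_k,\ z'\in Z_{n-k},$$
cover $J\times M$. Each of them lies in a dynamic ball of radius $r$ and length $n$, and on it
$$\alpha S_ka+S_n\varphi_t-n\log\lambda_t\le S_k(\phi+\alpha a)(z)+S_{n-k}\phi(z')-nP+2\gamma'n.$$
Applying \eqref{e.ball} to each set and summing over $z$ and $z'$, we obtain the bound $Ce^{5\gamma'n-\beta k}$.
\end{proof}

We now remove the loss $e^{\gamma n}$. The spectral gap lets us detect a velocity of size $e^{Lk}$ at a time proportional to $k$, and at such a time the loss is smaller than the gain.

\begin{Prop}\label{p.Lp}
Let $p=1+\beta/(4L)$. If $J$ and $\mathcal V$ are small enough, then
$$\sup_{0\le n\le\infty}\int_J\nu_{t,n}(|v_{t,n}|^p)\,dt\le C.$$
\end{Prop}

\begin{proof}
Choose integers $K_2\ge K_1\ge1$ such that
$$\beta K_1\ge L+\beta\qquad\text{and}\qquad\kappa^{K_2}e^{LK_1}\le e^{-L-\beta}.$$
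Apply Lemma~\ref{l.volume} with $\gamma=\beta/(2K_2)$. Let $k$ be so large that the bound $Ce^{-\chi k}$ in \eqref{e.LD} is at most $1$. Put $k_1=K_1k$ and $k_2=K_2k$.

Suppose first that $n\le k_2$. If $|v_{t,n}(x)|>2e^{Lk}$, then $n>k$ and $x\in Y_{t,k,n}$. So the indicator function of this event is at most $e^{-Lk}|v_{t,n}|\sum_{k<j\le n}e^{\alpha S_ja}$. Lemma~\ref{l.volume} gives
\begin{equation}\label{e.short}
\int_J\nu_{t,n}\big(|v_{t,n}|>2e^{Lk}\big)\,dt\le Ce^{-Lk+\gamma k_2-\beta k}=Ce^{-(L+\beta/2)k}.
\end{equation}

Suppose now that $k_2<n\le\infty$. Let $u_t=\min\{1,\max\{0,e^{-Lk}|v_{t,k_1}|-3\}\}$, so that $\|u_t\|_\alpha\le Ce^{Lk_1}$. Outside $Y_{t,k_1,n}$, the inequality $|v_{t,n}|>5e^{Lk}$ implies $u_t=1$. Outside $Y_{t,k_1,k_2}$, the inequality $u_t>0$ implies $|v_{t,k_2}|>2e^{Lk}$. Hence, by \eqref{e.LD} and \eqref{e.nu},
\begin{align*}
\nu_{t,n}\big(|v_{t,n}|>5e^{Lk}\big)&\le\nu_{t,n}(u_t)+Ce^{-\beta k_1}\\
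&\le\nu_{t,k_2}(u_t)+C\kappa^{k_2}e^{Lk_1}+Ce^{-\beta k_1}\\
&\le\nu_{t,k_2}\big(|v_{t,k_2}|>2e^{Lk}\big)+Ce^{-(L+\beta)k}.
\end{align*}
Together with \eqref{e.short}, this shows that for all $n\le\infty$ and all large $k$,
$$\int_J\nu_{t,n}\big(|v_{t,n}|>5e^{Lk}\big)\,dt\le Ce^{-(L+\beta/2)k}.$$
Multiplying by $e^{pLk}$ and summing over $k$ proves the proposition.
\end{proof}

Let $\pi_k$ be the nearest point projection onto the ball of radius $e^{\beta k/2}$ about the origin, and put $w_{t,k}=\pi_k(v_{t,k})$. This field has Lipschitz constant at most $e^{Lk}$ in $(t,x)$. Also $w_{t,0}=0$, and $w_{t,k}\to v_t$ almost everywhere. For $k\le n\le\infty$ we have
$$|v_{t,n}-w_{t,k}|\le e^{-(p-1)\beta k/2}|v_{t,n}|^p+|\pi_k(v_{t,n})-\pi_k(v_{t,k})|.$$
The last term is at most $2e^{\beta k/2}$ on $Y_{t,k,n}$, and at most $Ce^{-\chi k}$ elsewhere. By Proposition~\ref{p.Lp} and \eqref{e.LD},
\begin{equation}\label{e.approx}
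\int_J\nu_{t,n}\big(|v_{t,n}-w_{t,k}|\big)\,dt\le Ce^{-ck}\qquad(k\le n\le\infty).
\end{equation}

\begin{Prop}\label{p.pressure}
If $\varphi_t\in\mathcal V$ is a smooth family, then for all $t_1,t_2\in J$,
$$P(f_{t_2},\varphi_{t_2})-P(f_{t_1},\varphi_{t_1})=\int_{t_1}^{t_2}\mu_t\big(\dot\varphi_t+d\varphi_t(v_t)\big)\,dt.$$
\end{Prop}

\begin{proof}
The smooth functions $P_n(t)=\frac1n\log m(\cL_t^n1)$ converge to $P(f_t,\varphi_t)$. Suppose that $x(t)$ moves so that $f_t^n(x(t))$ is constant. By \eqref{e.kernel}, the point $f_t^j(x(t))$ moves with velocity $v_{t,n-j}$. Let $\hat\nu_{t,n}$ be the normalization of $\nu_{t,n}$. Differentiating the sum over preimages, we get
\begin{equation}\label{e.Pn}
P_n'(t)=\frac1n\sum_{j=0}^{n-1}\big((f_t^j)_*\hat\nu_{t,n}\big)\big(\dot\varphi_t+d\varphi_t(v_{t,n-j})\big).
\end{equation}
Fix $k$ and replace every $v_{t,n-j}$ by $w_{t,k}$. By \eqref{e.nu} and \eqref{e.approx}, this changes the right-hand side by at most $Ce^{-ck}+C_k/n$ in $L^1(J)$.

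For each $t$, every limit point of $\frac1n\sum_{j<n}(f_t^j)_*\hat\nu_{t,n}$ is an invariant probability bounded by $C\nu_t$, by \eqref{e.nu}. Such a measure equals $\mu_t$, because Proposition~\ref{p.gap}(2) and density give $(f_t^n)_*(u\nu_t)\to\nu_t(u)\mu_t$ for all $u\in L^1(\nu_t)$. Now integrate \eqref{e.Pn} from $t_1$ to $t_2$ and let $n\to\infty$. By dominated convergence, the stated formula holds with $w_{t,k}$ in place of $v_t$, up to an error $Ce^{-ck}$. Finally let $k\to\infty$, using \eqref{e.approx} with $n=\infty$.
\end{proof}

The exceptional set comes from the following elementary lemma.

\begin{Lema}\label{l.max}
Let $b_k:J\to[0,\infty)$, $k\ge0$, satisfy $\int_Jb_k\le Ce^{-2ck}$ and $|b_k(t)-b_k(t')|\le Ce^{Ck}|t-t'|^\vartheta$. There is a set $E$ of Hausdorff dimension less than one such that, for $t\in J\setminus E$, the mean of $b_k$ over any subinterval of $J$ containing $t$ is at most $C_te^{-ck}$, for all $k$.
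\end{Lema}

\begin{proof}
Let $E_k$ be the union of the subintervals on which the mean of $b_k$ exceeds $e^{-ck}$. Choose $K$ so that, for large $k$, the function $b_k$ oscillates by less than $e^{-ck}/2$ on intervals of length $r_k=e^{-Kk}$. Then $E_k$ is covered by intervals of length at least $r_k$ on which the mean exceeds $e^{-ck}/2$. By Vitali's lemma there is a disjoint subfamily $\{Q\}$ whose fivefold enlargements cover $E_k$. It satisfies $\sum|Q|\le2e^{ck}\int_Jb_k\le Ce^{-ck}$. With $s=c/(2K)$ we get
$$\sum|Q|^{1-s}\le r_k^{-s}\sum|Q|\le Ce^{-ck/2}.$$
Hence $E=\limsup_kE_k$ has dimension at most $1-s$. A point outside $E$ belongs to only finitely many $E_k$, which gives the conclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.A}]
Take $\phi=\phi_{t_0}$ and $\mathcal V$ open, and shrink $J$ so that $\phi_t\in\mathcal V$ on $J$. Item (1) follows from Proposition~\ref{p.Lp} and \eqref{e.nu}. The absolute continuity of $P$ follows from Proposition~\ref{p.pressure}.

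Fix a smooth $\psi$. For $k\ge1$ put
$$\Delta_{t,k}=w_{t,k}-w_{t,k-1},\qquad G_{t,k}=d\phi_t(\Delta_{t,k}),\qquad H_{t,k}=d\psi(\Delta_{t,k}).$$
Put also $G_{t,0}=\dot\phi_t$, $H_{t,0}=0$, and by convention $|\Delta_{t,0}|=1$. These functions have the following properties, where the H\"older norms are taken jointly in the parameter and the point:
\begin{equation}\label{e.GH}
\begin{aligned}
|G_{t,k}|&\le C|\Delta_{t,k}|,&\|G_{\cdot,k}\|_\alpha&\le Ce^{Lk},\\
|H_{t,k}|&\le C\|\psi\|_{C^1}|\Delta_{t,k}|,\qquad&\|H_{\cdot,k}\|_\alpha&\le C\|\psi\|_{C^2}e^{Lk}.
\end{aligned}
\end{equation}
As in \cite{Ru}, we obtain the response of the measure by differentiating the pressure in the potential. For small $|s|$ we have $\phi_t+s\psi\in\mathcal V$ on $J$. Denote the corresponding objects by $P(t,s)$, $\mu_{t,s}$ and $\sigma_{t,s}$. Proposition~\ref{p.pressure} and \eqref{e.approx} give
\begin{equation}\label{e.series}
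P(t_2,s)-P(t_1,s)=\sum_{k\ge0}\int_{t_1}^{t_2}\mu_{t,s}(G_{t,k}+sH_{t,k})\,dt.
\end{equation}
By Lemma~\ref{l.mix}(3), the derivative in $s$ of the $k$th integrand is
$$R_k(t,s)=\mu_{t,s}(H_{t,k})+\sigma_{t,s}(\psi,G_{t,k}+sH_{t,k}).$$
In the series $\sigma_{t,s}(\psi,G)$, every term is at most $2\|\psi\|_0\,\mu_{t,s}(|G|)$ in absolute value. We use this bound for $j$ up to a large multiple of $k+1$, and Lemma~\ref{l.mix}(1) for the remaining $j$. By \eqref{e.GH}, the absolute values of all the terms in $R_k(t,s)$ add up to at most $C_\psi b_k(t,s)$, where
$$b_k(t,s)=(k+1)\,\mu_{t,s}(|\Delta_{t,k}|)+e^{-k}.$$
For $s=0$ we may take $C_\psi=C\|\psi\|_{C^1}$. By \eqref{e.approx}, after decreasing $c$, we have $\int_Jb_k(t,s)\,dt\le Ce^{-2ck}$ uniformly in $s$. So \eqref{e.series} may be differentiated term by term. Writing $R_k(t)=R_k(t,0)$ and $b_k(t)=b_k(t,0)$, we obtain
\begin{equation}\label{e.ac}
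\mu_{t_2}(\psi)-\mu_{t_1}(\psi)=\sum_{k\ge0}\int_{t_1}^{t_2}R_k(t)\,dt,\qquad|R_k|\le C\|\psi\|_{C^1}b_k.
\end{equation}
The function $\sum_kb_k$ is integrable and does not depend on $\psi$. By Kantorovich duality, $W_1(\mu_{t_1},\mu_{t_2})\le C|\int_{t_1}^{t_2}\sum_kb_k|$. This proves item (2).

By Lemma~\ref{l.mix}(2), the functions $b_k$ satisfy the hypotheses of Lemma~\ref{l.max}. Let $E$ be the resulting set, together with the endpoints of $J$. By Lemma~\ref{l.mix} and \eqref{e.GH}, the covariances of index $j$ in $R_k(t)$ are bounded by $C\kappa^je^{Lk}\|\psi\|_{C^1}$, and they are H\"older in $t$ with constant $Ce^{C(j+k)}\|\psi\|_{C^1}$. Interpolating between these bounds and summing over $j$, we get, with a smaller $\vartheta>0$,
$$|R_k(t)-R_k(t')|\le C\|\psi\|_{C^2}\,e^{Ck}|t-t'|^\vartheta.$$

Let $t\in J\setminus E$. By continuity $b_k(t)\le C_te^{-ck}$. Hence $v_t=\sum_{k\ge1}\Delta_{t,k}$ in $L^1(\mu_t)$, the double series in $j$ and $k$ converges absolutely, and $\sum_kR_k(t)=R_t(\psi)$. From \eqref{e.ac} and Lemma~\ref{l.max},
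\begin{align*}
|\mu_{t+\delta}(\psi)-\mu_t(\psi)-\delta R_t(\psi)|
&\le\sum_{k\ge0}\Big|\int_t^{t+\delta}|R_k(t')-R_k(t)|\,dt'\Big|\\
&\le C_t\|\psi\|_{C^2}|\delta|\sum_{k\ge0}\min\big\{e^{Ck}|\delta|^\vartheta,e^{-ck}\big\}.
\end{align*}
The last sum is $O(|\delta|^\varepsilon)$ for some $\varepsilon>0$ independent of $t$ and $\psi$. The same argument, applied to \eqref{e.series} with $s=0$ and with $\mu_t(G_{t,k})$ in place of $R_k(t)$, gives the formula for $P'(t)$.
\end{proof}

\section{Skew products}\label{s.skew}

We now prove Theorem~\ref{t.D}, again near an arbitrary parameter $t_0$. For a function $G$ on $M\times N$ put $G_r(x)=G(F_t^r(x,0))$. If $G$ is $\alpha$-H\"older and $r\ge1$, then
\begin{equation}\label{e.Gr}
|G(F_t^r(x,y))-G_r(x)|\le\rho^{\alpha r}\|G\|_\alpha,\qquad\|G_r\|_\alpha\le e^{Cr}\|G\|_\alpha,
\end{equation}
and the second bound holds jointly in $(t,x)$. By the first bound, an $F_t$-invariant probability is determined by its projection to $M$. Every $f_t$-invariant probability has an invariant lift, and the two have the same entropy \cite{LW}.

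We use Sinai's reduction of potentials to the base, as in \cite{Bo,ARS}. Put
$$U(x,y)=\sum_{j\ge0}\big(G(F_t^j(x,y))-G(F_t^j(x,0))\big),\qquad\bar G=G-U+U\circ F_t.$$
Then $\bar G=G(x,0)+U(F_t(x,0))$ does not depend on $y$. So $(F_t,G)$ and $(f_t,\bar G)$ have the same pressure, and their equilibrium states correspond. The hypothesis of Theorem~\ref{t.D} says that $(f_t,\bar\phi_t)\in\cH$.

The terms of the series defining $\Theta_t\psi$ and $U$ decay exponentially, and their H\"older constants grow at most exponentially. Interpolation therefore gives exponents $\alpha_0\ge\alpha_1>0$ with the following properties, jointly in the parameter and the point. First, $A_t\psi$ and $B_t\psi$ are bounded by $C\|\psi\|_{C^1}$ and have $\alpha_0$-H\"older norm at most $C\|\psi\|_{C^2}$. Second, if $G$ is $\alpha_0$-H\"older, then $U$ and $\bar G$ are $\alpha_1$-H\"older.

Apply Proposition~\ref{p.gap} to $(f_{t_0},\bar\phi_{t_0})$ with $\alpha<\alpha_1$. The map $t\mapsto\bar\phi_t$ is continuous into $C^\alpha$. Choose $J$ and an open $\mathcal V$ as in Proposition~\ref{p.Lp}, with $\bar\phi_t\in\mathcal V$ on $J$. Let $\varphi_t=\phi_t+s\psi$, with $\psi$ smooth and $|s|$ small. Then $t\mapsto\bar\varphi_t$ is a continuous map from $J$ to $\mathcal V$. Hence Proposition~\ref{p.Lp} and \eqref{e.approx} hold for the measures $\nu_{t,n}$ associated with $\bar\varphi_t$, uniformly in $s$. Let $\tilde\mu_t$ be the equilibrium state of $(F_t,\varphi_t)$, and let $\mu_t$ be its projection.

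\begin{Lema}\label{l.mixskew}
The conclusions of Lemma~\ref{l.mix} hold for $(F_t,\tilde\mu_t)$, with other values of $\kappa$ and $\vartheta$. Items (1) and (2) hold for $\alpha$-H\"older functions, and item (3) for $\alpha_0$-H\"older functions.
\end{Lema}

\begin{proof}
By invariance and \eqref{e.Gr}, $\tilde\mu_t(G)=\mu_t(G_r)+O(\rho^{\alpha r}\|G\|_\alpha)$. Likewise, the covariance of $G$ and $H\circ F_t^j$ equals that of $G_r$ and $H_r\circ f_t^j$, up to $O(\rho^{\alpha r}\|G\|_\alpha\|H\|_\alpha)$. Apply Lemma~\ref{l.mix} to $G_r$ and $H_r$. Taking for $r$ a small multiple of $j$ gives (1), and taking a small multiple of $\log(1/|t-t'|)$ gives (2).

For (3), note that $\tilde\mu_t(G)=\mu_t(\bar G)$. So the two derivatives are $\mu_t(\bar H)=\tilde\mu_t(H)$ and $\sigma_t(\bar G,\bar H)$. The latter equals $\sigma_t(G,H)$, because by (1) a H\"older coboundary contributes a telescoping series with sum zero.
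\end{proof}

\begin{Lema}\label{l.pressureskew}
For all $t_1,t_2\in J$,
$$P(F_{t_2},\varphi_{t_2})-P(F_{t_1},\varphi_{t_1})=\int_{t_1}^{t_2}\tilde\mu_t\big(\dot\varphi_t+A_t\varphi_t+B_t\varphi_t(v_t)\big)\,dt.$$
\end{Lema}

\begin{proof}
Consider the measure $e^{S_n\varphi_t(x,0)}|\det Df_t^n(x)|\,dm(x)$ on $M\times\{0\}$. Let $e^{nP_n(t)}$ be its mass and $\hat\nu_{t,n}$ its normalization. We have $S_n\varphi_t(x,0)=S_n\bar\varphi_t(x)+O(1)$. Hence $P_n(t)\to P(F_t,\varphi_t)$, and the projection of $(F_t^j)_*\hat\nu_{t,n}$ is bounded by $C\nu_{t,n-j}$.

Let $x(t)$ move so that $f_t^n(x(t))$ is constant, and write $(x_j,y_j)=F_t^j(x(t),0)$. Then
$$\dot x_j=v_{t,n-j}(x_j),\qquad\dot y_0=0,\qquad\dot y_{j+1}=\partial_yg_t\,\dot y_j+(\dot g_t+\partial_xg_t\,\dot x_j).$$
In the derivative of $\sum_{j<n}\varphi_t(x_j,y_j)$, the coefficient of the last bracket is the sum of the first $n-j-1$ terms of $\Theta_t\varphi_t(x_j,y_j)$. This sum differs from the full series by $O(\rho^{n-j})$. Therefore
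$$P_n'(t)=\frac1n\sum_{j=0}^{n-1}\big((F_t^j)_*\hat\nu_{t,n}\big)\big(\dot\varphi_t+A_t\varphi_t+B_t\varphi_t(v_{t,n-j})\big),$$
up to an error bounded by $\frac Cn\sum_{j<n}\rho^{n-j}\nu_{t,n-j}(1+|v_{t,n-j}|)$. By Proposition~\ref{p.Lp}, this error is $O(1/n)$ in $L^1(J)$.

Every limit point of $\frac1n\sum_{j<n}(F_t^j)_*\hat\nu_{t,n}$ is invariant and has projection bounded by $C\nu_t$. So it projects to $\mu_t$ and equals $\tilde\mu_t$. We conclude as in Proposition~\ref{p.pressure}: replace $v_{t,n-j}$ by $w_{t,k}$ using \eqref{e.approx}, let $n\to\infty$, and then let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.D}]
Put $G_{t,0}=\dot\phi_t+A_t\phi_t$ and $H_{t,0}=A_t\psi$. For $k\ge1$ put $G_{t,k}=B_t\phi_t(\Delta_{t,k})$ and $H_{t,k}=B_t\psi(\Delta_{t,k})$. These functions are $\alpha_0$-H\"older and satisfy \eqref{e.GH}, and Lemma~\ref{l.pressureskew} gives \eqref{e.series}. Besides these two facts, the proof of Theorem~\ref{t.A} used only Proposition~\ref{p.Lp}, the estimate \eqref{e.approx}, and Lemmas~\ref{l.mix} and~\ref{l.max}. It therefore applies without change, with Lemma~\ref{l.mixskew} in place of Lemma~\ref{l.mix}.
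\end{proof}

\section{Applications}\label{s.appl}

We begin with two classes of systems covered by Theorems~\ref{t.A} and~\ref{t.D}. The contraction in the first one may be arbitrarily strong.

\begin{Ex}\label{ex.torus}
Let $f(x,y)=(\xi(x),g(x,y))$ be a smooth map of $\T^2$, where $\xi$ is expanding of degree $d_1$, $\partial_yg>0$, and the fiber maps have degree $d_2\ge2$. Every H\"older potential with $\sup\phi-\inf\phi<\log d_2$ is hyperbolic. Indeed, an ergodic measure with non-positive fiber exponent has zero fiber entropy, by Ruelle's inequality for random maps \cite{BB}. By the Abramov--Rokhlin formula its entropy is at most $\log d_1$, whereas $P(f,\phi)\ge\log(d_1d_2)+\inf\phi$ by \eqref{e.radius}. If \eqref{star} holds, Theorem~\ref{t.A} applies to all smooth families close to $(f,\phi)$, whether or not they consist of skew products.
\end{Ex}

\begin{Ex}
Let $(f,\phi)\in\cH$ with $\phi$ smooth, and let $\iota:M\to N$ be a smooth embedding. For small $\rho$, the map $F(x,y)=(f(x),\iota(x)/2+\rho y)$ is a diffeomorphism onto its image and has a partially hyperbolic attractor. Since $\cH$ is open, Theorem~\ref{t.D} applies to all smooth families of skew products and potentials close to $(F,\phi)$. The potentials may depend on the stable coordinate.
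\end{Ex}

The rest of this section proves Theorem~\ref{t.C}. The measure of maximal entropy will be very concentrated at a repeller, and the unstable manifold of a strongly contracting saddle will sweep across the preimages of that repeller. Loss of response caused by an unusually heavy tail also occurs in the examples of Zhang \cite{Zh} and Fu \cite{Fu}.

\begin{Ex}\label{ex.model}
Let $\Lambda$ be large. Choose a smooth circle map $\xi$ of degree $5$ with $\xi'\ge4$, such that $\xi(x)=2\Lambda x$ on a short interval $I_0$ around $0$ and $\xi(x)=5x$ near $1/2$. Choose lifts $g_1,g_2$ of smooth circle maps of degree $2$ such that
$$1<g_1'\le\Lambda,\quad0<g_2'\le3,\qquad g_1(y)=\Lambda y\ \text{ and }\ g_2(y)=y/\Lambda\ \text{ near }0.$$
Let $\varrho:\T\to[0,1]$ be smooth, supported in $I_0$ and equal to $1$ near $0$. Define
$$f(x,y)=(\xi(x),g(x,y)),\qquad g(x,y)=\varrho(x)g_1(y)+(1-\varrho(x))g_2(y).$$
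This local diffeomorphism has degree $10$, a repelling fixed point $q=(0,0)$ and a saddle $p=(1/2,0)$. The \emph{model family} is $f-(0,t)$, for $t$ in a small compact interval $J$ around $0$. Below, $(f_t)_{t\in J}$ is any smooth family sufficiently close to the model family.
\end{Ex}

We have $\partial_yg\le\frac34\xi'$. So for small $\epsilon_0\le1/2$, the cone $\mathcal C=\{(u_1,u_2):|u_1|\le\epsilon_0u_2\}$ is mapped strictly inside itself by $Df^{-1}$, and hence by $Df_t^{-1}$. The vector $-\dot f_t$ lies in $\mathcal C$ and its second component is at least $1/2$. Call a vector \emph{horizontal} if it lies outside $\pm\mathcal C$. Then $Df_t$ preserves horizontal vectors and multiplies their first component by at least $3$.

\begin{Lema}
Each $f_t$ satisfies \eqref{star}, and $(f_t,0)\in\cH$.
\end{Lema}

\begin{proof}
Fix $r_0>0$ such that $f(x,y)=(2\Lambda x,g_1(y))$ for $|x|\le4r_0$. Then $f_t$ is uniformly expanding on that strip. Let $S=\{|x|\le r_0\}$ and let $U$ be a non-empty open set. Some iterate of $U$ contains a horizontal curve that crosses $S$, and the image of such a curve crosses $S$ again. So an iterate of $U$ contains a point whose forward orbit stays in $S$. By the expansion, a further iterate contains a ball of radius $2r_0$ centered in $S$, and hence a ball of radius $r_0$ centered on $\{x=0\}$.

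Since $g_1$ and $\xi$ are expanding, one fixed iterate of $f$ maps every ball of radius $r_0/2$ centered on $\{x=0\}$ onto $\T^2$. Preimages vary continuously with the map, so the same iterate of $f_t$ maps every such ball of radius $r_0$ onto $\T^2$. Thus an iterate of $U$ equals $\T^2$, which gives \eqref{star}. Example~\ref{ex.torus} and Proposition~\ref{p.gap}, applied to $(f,0)$, give the second assertion.
\end{proof}

Let $\psi_t(x,y)$ be the second component of a lift of $f_t$, minus $2y$. This is a smooth family of functions on $\T^2$. Put $\Psi(t)=\mu_t(\psi_t)$.

\begin{Lema}\label{l.cusp}
The function $\Psi$ is non-increasing. Given $\theta\in(0,1)$, if $\Lambda$ is large enough, then for every $t_*$ in a dense subset of $J$ there is $c>0$ such that
$$\Psi(t_*)-\Psi(t_*+\delta)\ge c\,\delta^{\theta/2}\qquad\text{for all small }\delta>0.$$
\end{Lema}

\begin{proof}
All terms of \eqref{e.v} lie in $\mathcal C$. Let $V_{t,k}\ge0$ be the second component of the $k$th term, and let $V_t=\sum_kV_{t,k}$. The second component of \eqref{e.twisted} reads $V_t\circ f_t=2V_t+d\psi_t(v_t)+\dot\psi_t$. By Theorem~\ref{t.A}, $\Psi$ is absolutely continuous, and for almost every $t$,
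\begin{equation}\label{e.Psi}
\Psi'(t)=\mu_t\big(\dot\psi_t+d\psi_t(v_t)\big)=-\mu_t(V_t)\le0.
\end{equation}

\emph{Mass near the repeller.} For the zero potential, $\cL_t1=10$ and $\mu_t=\nu_t$. So $\mu_t(f_t(B))\le10\mu_t(B)$ for every Borel set $B$, with equality if $f_t$ is injective on $B$. Let $q_t$ be the continuation of $q$. On a ball of fixed radius about $q_t$, the inverse branch fixing $q_t$ has Lipschitz constant at most $2/\Lambda$. The measure of this ball is bounded below, because $\mu_t$ has full support and is continuous in $t$. Hence $\mu_t(B(q_t,\delta))\ge c\delta^s$ for small $\delta$, where $s=\log10/\log(\Lambda/2)$.

Let $z(t)$ be a smooth curve with $f_t^n(z(t))=q_t$ for some $n\ge1$. It follows that
\begin{equation}\label{e.mass}
\mu_t\big(B(z(t),\delta)\big)\ge c\,\delta^s,
\end{equation}
with $c$ depending on the curve. Differentiating the relations $f_t(q_t)=q_t$ and $f_t^n(z(t))=q_t$ gives $\dot z=v_t(z)$. So $\dot z\in\mathcal C$, and its second component is at least $\min V_{t,1}>0$, a bound independent of the curve.

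\emph{A dense set of connections.} Fix a small square $Q$ centered at $p$, near which the inverse branch of $f$ fixing $p$ is affine. Let $\Gamma_t$ be the corresponding branch of $f_t$. On $Q$ we have $\|D\Gamma_t\|\le2\Lambda$, and $D\Gamma_t$ multiplies the second component of vectors in $\mathcal C$ by at least $\Lambda/2$. The continuation $p_t$ of $p$ has a local unstable manifold $\{y=\omega_t(x)\}$. In the model family $\omega_t=-t\Lambda/(\Lambda-1)$. By the stable manifold theorem with parameters, $\dot\omega_t<0$ and $|\partial_x\omega_t|\le1$ for all nearby families.

Write $z(t)=(x(t),y(t))$. As long as $z(t)\in Q$,
$$\frac d{dt}\big(y(t)-\omega_t(x(t))\big)\ge\frac12\dot y(t)\ge c_0\,(1+|\dot z(t)|),$$
with $c_0>0$ independent of the curve. Given an interior point $t_1$ of $J$, use \eqref{star} to choose the curve with $z(t_1)$ as close to $p_{t_1}$ as we wish. The inequality above then provides $t_*$, arbitrarily close to $t_1$, such that $z(t_*)$ lies on the local unstable manifold of $p_{t_*}$ and is close to $p_{t_*}$. In particular the $\Gamma_{t_*}$-orbit of $z(t_*)$ stays in a compact subset of the interior of $Q$.

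\emph{The increment.} Let $\delta_k=c_1(2\Lambda)^{-k}$ with $c_1>0$ small, and let $|t-t_*|\le\delta_k$. For $j\le k$, the set $\Gamma_t^j(B(z(t),\delta_k))$ lies within $C(2\Lambda)^j\delta_k$ of $\Gamma_{t_*}^j(z(t_*))$, and hence in $Q$. On the set with $j=k$ we have $V_{t,k}\ge\frac12(\Lambda/2)^k$. By \eqref{e.mass}, that set has measure at least $c\,10^{-k}\delta_k^s$. So \eqref{e.Psi} gives
$$\Psi(t_*)-\Psi(t_*+\delta_k)\ge c\,\delta_k^{1+s}(\Lambda/20)^k=c\,c_1\,\delta_k^s\,40^{-k}.$$
Choose $\Lambda$ so large that $s+\log40/\log(2\Lambda)\le\theta/2$. Then the right-hand side is at least a constant times $\delta_k^{\theta/2}$. Since $\Psi$ is monotone and $(\delta_k)$ is geometric, the bound extends to all small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.C}]
For $n\ge1$, let $O_n$ be the set of $t\in J$ such that $|\Psi(t')-\Psi(t)|>n|t'-t|^\theta$ for some $t'\in J$. This set is open, and it is dense by Lemma~\ref{l.cusp}. Let $t\in\bigcap_nO_n$. Since $\Psi$ is bounded, $\limsup_{\delta\to0}|\delta|^{-\theta}|\Psi(t+\delta)-\Psi(t)|=\infty$. Also $\Psi(t+\delta)=\mu_{t+\delta}(\psi_t)+O(\delta)$. So item (1) holds with $\psi=\psi_t$.

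For item (2), take the model family with $\theta=1/(2r+2)$, and take an interior parameter $t_*$ as in Lemma~\ref{l.cusp}. Let $K\subset[0,1]$ be the Cantor set obtained by removing, at step $n\ge1$, a central gap of length $4^{-n}$ from each of the $2^{n-1}$ remaining intervals. It has Lebesgue measure $1/2$. Define $\tau:[0,1]\to J$ to equal $t_*$ on $K$. On each gap of step $n$, let $\tau-t_*$ be a rescaled copy of one fixed non-negative bump function, with height $c\,4^{-n(r+1)}$ and $c$ small. Then $\tau$ is of class $C^r$.

By Lemma~\ref{l.cusp}, $\Psi\circ\tau$ oscillates by at least a constant times $2^{-n/2}$ on each gap of step $n$. So it has unbounded variation. Every point of $K$ lies within $2^{1-n}$ of such a gap, so the difference quotients of $\Psi\circ\tau$ are unbounded at every point of $K$. In the model family $\psi_t=\psi_0-t$, and thus $\mu_{\tau(t)}(\psi_0)=\Psi(\tau(t))+\tau(t)$. The family $(f_{\tau(t)})_{t\in[0,1]}$ and the function $\psi_0$ have the required properties.
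\end{proof}

\end{document}
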